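\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Slow Cantor systems are almost Lipschitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Cantor system which embeds in $\R$ with vanishing derivative does so with any prescribed modulus of continuity weaker than Lipschitz. The Lipschitz modulus is attainable only when every orbit converges to a periodic one. We also characterize the compact systems, of any dimension, whose derivative vanishes in some compatible metric. They include all minimal systems.
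\end{abstract}
\maketitle

\section{Introduction}
A \emph{system} $(X,T)$ is a continuous self-map $T$, not necessarily injective or surjective, of a nonempty compact metrizable space $X$. A \emph{model} of a zero-dimensional system consists of an embedding $\pi\colon X\to[0,1]$ and a continuous map $f\colon[0,1]\to[0,1]$ with $f\circ\pi=\pi\circ T$. The model is \emph{slow} if $f$ is differentiable and $f'\equiv0$ on $\pi(X)$. Boro\'nski, Kupka and Oprocha \cite{BKO2} proved that every minimal Cantor system has a slow model, and asked the following \cite[Question 1.4]{BKO2}.

\begin{que}\label{q}
Does every minimal Cantor system have a slow model which is $\alpha$-H\"older for some $0<\alpha<1$?
\end{que}

The first slow model of an infinite minimal system, the $2$-adic odometer, is due to Ciesielski and Jasi\'nski \cite{CJ1}, and all odometers were treated in \cite{BKO1}. The strongest existence result is that of Gangloff and Oprocha \cite{GO}: a zero-dimensional system has a slow model if and only if all its periodic orbits are attracting. These theorems give no bound on the modulus of continuity, and as far as we know Question~\ref{q} has remained open. We determine the optimal regularity for the whole class of \cite{GO}.

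A \emph{modulus} is a continuous, concave, strictly increasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. A map $f$ \emph{has modulus} $\omega$ if $d(f(x),f(y))\le\omega(d(x,y))$ for all $x,y$. As $t\to0$, the ratio $\omega(t)/t$ either stays bounded, which is the Lipschitz case, or tends to infinity.

\begin{thm}\label{thm:main}
Let $(X,T)$ be a zero-dimensional system whose periodic orbits are all attracting, for instance a minimal Cantor system. Let $\omega$ be any modulus with $\lim_{t\to0}\omega(t)/t=\infty$. Then $(X,T)$ has a slow model $(\pi,f)$ such that $f$ has modulus $\omega$ and is $C^\infty$ outside $\pi(X)$.
\end{thm}

Taking $\omega(t)=t\log(1/t)$ near $0$ answers Question~\ref{q}, with one model that is $\alpha$-H\"older for every $\alpha<1$, even if the entropy is infinite. It is observed in \cite{BKO2} that a slow model of a minimal Cantor system is never $C^1$, and that it is not Lipschitz when the entropy is positive. In fact entropy plays no role, and Theorem~\ref{thm:main} is sharp for each individual system with an infinite minimal set.

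\begin{thm}\label{thm:lip}
For a zero-dimensional system the following are equivalent:
\begin{enumerate}[(i)]
\item it has a Lipschitz slow model,
\item it has a $C^\infty$ slow model,
\item all its minimal sets are attracting periodic orbits.
\end{enumerate}
\end{thm}

Behind both theorems is a trade-off between global continuity and pointwise contraction. A \emph{gauge} is a continuous strictly increasing function $\sigma\colon[0,1]\to[0,1]$ such that $\sigma(t)\le\lambda t$ for some $\lambda<1$ and all $t$. We write $\sigma^N$ for its $N$-th iterate. A map $f$ is \emph{$\sigma$-flat at $x$} if $d(f(x),f(y))\le\sigma(d(x,y))$ for all $y$ close enough to $x$.

\begin{thm}\label{thm:flat}
Let $\omega$ be a modulus and $\sigma$ a gauge.
\begin{enumerate}[(a)]
\item Suppose that for every $N$ we have $\sigma^N(\omega(t))\ge t$ for all small $t$. Then every zero-dimensional system whose periodic orbits are all attracting has a slow model $(\pi,f)$ such that $f$ has modulus $\omega$, is $C^\infty$ outside $\pi(X)$, and is $\sigma^N$-flat at each point of $\pi(X)$ for every $N$.
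\item Suppose that for some $N$ we have $\sigma^N(\omega(t))\le t$ for all small $t$. If a self-map of a compact metric space has modulus $\omega$ and is $\sigma$-flat at each point, then all its minimal sets are finite.
\end{enumerate}
\end{thm}

One of the two cases applies unless some function $\sigma^N(\omega(t))-t$ changes sign arbitrarily near $0$; we make no claim about such oscillating pairs. For example, every minimal Cantor system has a model with $|f(y)-f(x)|=o(|y-x|^p)$ for all $x\in\pi(X)$ and all $p$, and with modulus equal to $\exp(-\sqrt{\log(1/t)})$ near $0$. On the other hand, there is no $p>1$ for which a H\"older model satisfies $|f(y)-f(x)|=O(|y-x|^p)$ at all $x\in\pi(X)$.

Our last result removes the assumption on dimension. In a metric space, $T$ has \emph{vanishing derivative at $x$} if $d(Tx,Ty)=o(d(x,y))$ as $y\to x$. Consider the following condition on a system:
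\begin{itemize}
\item[(M)] there are open sets $W_1\supset W_2\supset\cdots$ with empty intersection, each of which meets every infinite minimal set.
\end{itemize}
By Lemma~\ref{lem:M}, it holds for minimal systems, for zero-dimensional systems, and for homeomorphisms of finite-dimensional spaces without periodic points.

\begin{thm}\label{thm:metric}
A system $(X,T)$ admits a compatible metric in which $T$ has vanishing derivative at every point if and only if all its periodic orbits are attracting and \textup{(M)} holds. In that case the metric can be chosen so that $T$ has any given modulus $\omega$ with $\lim_{t\to0}\omega(t)/t=\infty$.
\end{thm}

Ciesielski and Jasi\'nski \cite{CJ2} proved that a pointwise contraction of a compact rectifiably path connected space has a fixed point. They asked whether a fixed or periodic point must exist when the space is compact and merely connected or path connected, see \cite{CJ3}. Theorem~\ref{thm:metric}, applied to an irrational rotation of the circle, shows that the answer is negative. We do not know whether some system fails (M).

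From \cite{BKO1,BKO2,GO} we take the idea of contracting everywhere except on a sequence of marker sets, which each nonperiodic point eventually avoids. The new ingredient is to pass from one marker to the next gradually, over a very long range of scales, while keeping the coding binary. The expansion on the markers then grows as slowly as we wish. We do not use graph covers or the existence theorems of those papers.

\section{Preliminaries}
Orbits are forward orbits. An open set is a \emph{transversal} if every orbit visits it, or equivalently if it meets every minimal set. By compactness, the time of the first visit to a transversal is bounded. An infinite minimal set has no isolated points, since such a point would be periodic.

\subsection{Attracting orbits}
A periodic orbit $O$ is \emph{attracting} if it has an open neighborhood $U$ with $T(\overline U)\subset U$ and $\bigcap_nT^n(\overline U)=O$. If $T$ has vanishing derivative at the points of $O$, then $O$ is attracting: take for $U$ a union of small balls of equal radius centered at these points.

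\begin{lem}\label{lem:U}
Let $O$ be an attracting periodic orbit. There are open sets $U_n(z)$, for $z\in O$ and $n\ge0$, such that the sets $U_0(z)$ are pairwise disjoint and
$$
\overline{U_{n+1}(z)}\subset U_n(z),\qquad T\big(\overline{U_n(z)}\big)\subset U_{n+1}(Tz),\qquad \bigcap_nU_n(z)=\{z\}.
$$
If $X$ is zero-dimensional, they can be chosen clopen.
\end{lem}
\begin{proof}
Put $V_0=U$. Given $V_n$ with $T(\overline{V_n})\subset V_n$, choose an open set $V_{n+1}\supset T(\overline{V_n})$ whose closure lies in $V_n$ and within distance $1/(n+1)$ of $T(\overline{V_n})$. Choose it clopen if $X$ is zero-dimensional. Then $T(\overline{V_{n+1}})\subset V_{n+1}$. By compactness, $K=\bigcap_n\overline{V_n}$ satisfies $K\subset T(K)$. Since $O\subset K\subset\overline U$, we get $K=O$.

Take pairwise disjoint open neighborhoods $C(z)$ of the points $z\in O$, and $n_0\ge1$ with $\overline{V_{n_0}}\subset\bigcup_z\big(C(z)\cap T^{-1}C(Tz)\big)$. The sets $U_n(z)=V_{n+n_0}\cap C(z)$ are as required.
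\end{proof}

The orbit of any point of $U_0(z)$ converges to $O$, so sets belonging to different periodic orbits are disjoint. Thus, if all periodic orbits are attracting, they form a countable (possibly finite or empty) list $O_1,O_2,\dots$. We denote the sets associated with $O_j$ by $U^j_n(z)$, and put $U_n^j=\bigcup_{z\in O_j}U^j_n(z)$. The index $j$ always ranges over this list.

\subsection{Markers}
\begin{lem}\label{lem:M}
Condition \textup{(M)} holds if $(X,T)$ is minimal, or if $X$ is zero-dimensional, or if $X$ is finite-dimensional and $T$ is a homeomorphism without periodic points.
\end{lem}
\begin{proof}
Suppose that a nonempty closed set $Z$ meets each minimal set in exactly one point. Then the sets $W_m=\{x:0<\dist(x,Z)<1/m\}$ satisfy (M). If the system is minimal, let $Z$ be a singleton. If $X$ is zero-dimensional, regard it as a subset of $\R$ and let
$$
Z=\{x\in X: x\le T^nx\text{ for all }n\ge0\}.
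$$
This set is closed, and it meets a minimal set $M$ exactly in $\min M$.

In the third case we use Gutman's theorem \cite[Theorem 6.1]{Gut}: for every $N$ there is a transversal $Q$ such that the sets $T^{-i}Q$, $0\le i<2N$, are pairwise disjoint. Given a transversal $V$, choose $N$ so that any $N$ consecutive points of an orbit include a point of $V$. Then $V\cap\bigcup_{0\le i<N}T^{-i}Q$ and $V\cap\bigcup_{N\le i<2N}T^{-i}Q$ are disjoint transversals inside $V$. Repeating this gives pairwise disjoint transversals $V_1,V_2,\dots$, and we put $W_m=\bigcup_{k\ge m}V_k$.
\end{proof}

Assume now that all periodic orbits are attracting and that (M) holds. If there is no infinite minimal set, we take $W_m=\emptyset$. For $m\ge1$ let
\begin{equation}\label{eq:F}
F_m=X\setminus\Big(W_m\cup\bigcup_jU^j_m\Big).
\end{equation}
These sets are closed and increase with $m$, and each nonperiodic point lies in $F_m$ for all large $m$. The next lemma uses the stopping-time construction of Lindenstrauss \cite{Lin}.

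\begin{lem}\label{lem:tau}
There are continuous functions $\tau_m\colon X\to[0,\infty)$ such that $\tau_m(Tx)=\tau_m(x)-1$ for $x\in F_m$, and $\tau_m=0$ on $O_j$ for $j\le m$. If $X$ is zero-dimensional, $\tau_m$ can be taken integer-valued and zero on $U^j_m$ for $j\le m$.
\end{lem}
\begin{proof}
The set $X\setminus F_m$ meets every minimal set, so it is a transversal. It is an increasing union of open sets whose closures miss $F_m$, and by compactness one of them, say $V$, is a transversal. Let $\chi\colon X\to[0,1]$ be continuous, equal to $1$ on $F_m$, and equal to $0$ on $\overline V\cup\bigcup_{j\le m}O_j$. In the zero-dimensional case take $V$ clopen, and let $\chi$ be the indicator of the complement of $V\cup\bigcup_{j\le m}U_m^j$. Put
$$
\tau_m(x)=\sum_{n\ge0}\chi(x)\chi(Tx)\cdots\chi(T^nx).
$$
The terms vanish identically for large $n$, so $\tau_m$ is continuous. The identity $\tau_m(x)=\chi(x)(1+\tau_m(Tx))$ gives the stated properties.
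\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Throughout this section $X$ is zero-dimensional and all periodic orbits are attracting. Given an embedding $h\colon X\to\{0,1\}^{\{0,1,2,\dots\}}$, let $\ell(x,y)$ be the first position at which $h(x)$ and $h(y)$ differ, with $\ell(x,x)=\infty$. For $x\ne y$ put
$$
\Delta(x,y)=\ell(Tx,Ty)-\ell(x,y).
$$

\begin{prop}\label{prop:code}
For every sequence of integers $\kappa(n)\to\infty$ there is an embedding $h$ such that:
\begin{enumerate}[(a)]
\item $\Delta(x,y)\ge-\kappa(\ell(x,y))$ for all $x\ne y$;
\item for each $x$, we have $\Delta(x,y)\to\infty$ as $y\to x$, $y\neq x$;
\item if there is no infinite minimal set, then $\Delta(x,y)\to\infty$ uniformly as $\ell(x,y)\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: partitions and constants.} Take $F_m$ and integer-valued $\tau_m$ from \eqref{eq:F} and Lemma~\ref{lem:tau}. Choose finite clopen partitions $\cR_m$, $m\ge1$, with three properties: the sets $U^j_m(z)$, for $j\le m$ and $z\in O_j$, are atoms; all other atoms have diameter less than $1/m$; and $\tau_m$ is constant on atoms. Write $\cR_m(x)$ for the atom containing $x$. These partitions separate points. Indeed, two distinct points which are never separated would lie in some $U^j_m(z)$ for all large $m$. By disjointness $j$ and $z$ would not depend on $m$, so both points would equal $z$.

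Fix positive integers $b_1\le b_2\le\cdots$ with $2^{b_m}\ge|\cR_1|\cdots|\cR_m|$. Put $G_0=0$ and, for $m\geq1$,
$$
G_m=(m+2b_{m+1}+3)\tau_m,\qquad A_m=\max_X\max(G_{m-1},G_m),\qquad D_m=A_m+2b_m+2.
$$
Now choose integers $q\ge0$ and $0=i_1<i_2<\cdots$ such that
\begin{equation}\label{eq:choice}
i_{m+1}-i_m\ge D_m+m,\qquad \kappa(n)\ge D_m\ \text{ for all } n\ge q+i_m .
\end{equation}
Let $I_m=\{i: i_m\le i<i_{m+1}\}$. For $i_m\le i\le i_{m+1}$ define
$$
\varphi_i=\big\lfloor(1-\theta)G_{m-1}+\theta G_m\big\rfloor,\qquad\text{where }\theta=\frac{i-i_m}{i_{m+1}-i_m}.
$$
The definitions agree at common endpoints. We have $0\le\varphi_i\le A_m$ in this range, and $|\varphi_{i+1}-\varphi_i|\le1$ by \eqref{eq:choice}. Put $q_0=q$, $q_{i+1}=q_i+b_m+1$ for $i\in I_m$, and $p_i=q_i-\varphi_i$. Then $p_0=q$ and
\begin{equation}\label{eq:gaps}
b_m\le p_{i+1}(x)-p_i(x)\le b_m+2\qquad(i\in I_m).
\end{equation}
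In particular $p_i\ge q+i$. Note that $p_i(x)$ is determined by the atoms $\cR_k(x)$ with $i_k<i$, because $G_m$ does not enter $\varphi_{i_m}$.

\emph{Step 2: the code.} For $i\in I_m$, let $B_i(x)$ be a binary word of length $b_m$ which encodes injectively the tuple
$$
\big(\cR_k(T^{i-i_k}x)\big)_{k=1}^m .
$$
Define $h(x)$ by writing each $B_i(x)$ starting at position $p_i(x)$, and filling all other positions with zeros. By \eqref{eq:gaps} the words do not overlap. Each coordinate of $h$ is locally constant, so $h$ is continuous.

The first index $i$ with $B_i(x)\ne B_i(y)$ is
$$
s(x,y)=\min\{i_k+n: k\ge1,\ n\ge0,\ \cR_k(T^nx)\ne\cR_k(T^ny)\},
$$
which is finite when $x\ne y$. We put $s(x,x)=\infty$. Separating the case $n=0$ gives
\begin{equation}\label{eq:rec}
s(x,y)=\min\big(\{i_k:\cR_k(x)\ne\cR_k(y)\}\cup\{s(Tx,Ty)+1\}\big).
\end{equation}
For the rest of the proof let $x\ne y$ and $i=s(x,y)\in I_m$. Then $\cR_k(x)=\cR_k(y)$ whenever $i_k<i$, so $p_r(x)=p_r(y)$ for all $r\le i$. Hence $h(x)$ and $h(y)$ first differ inside the $i$-th word:
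\begin{equation}\label{eq:ell}
p_i(x)\le\ell(x,y)<p_i(x)+b_m .
\end{equation}
Thus $h$ is injective, and so it is an embedding.

\emph{Step 3: the uniform bound.} By \eqref{eq:rec} we have $s(Tx,Ty)\ge i-1$. Using \eqref{eq:ell} for the pair $Tx,Ty$ and then \eqref{eq:gaps}, we get $\ell(Tx,Ty)\ge p_i(Tx)-b_m-2$. This holds trivially if $Tx=Ty$ or $i=0$. Therefore
\begin{equation}\label{eq:Delta}
\Delta(x,y)\ge\varphi_i(x)-\varphi_i(Tx)-2b_m-2\ge-D_m .
\end{equation}
Since $\ell(x,y)\ge q+i_m$, assertion (a) follows from \eqref{eq:choice}.

\emph{Step 4: contraction.} For each $j$ choose $m_j>j$ such that $U^j_{m_j}(z)\subset\cR_k(z)$ for all $k<j$ and $z\in O_j$. We claim that $\Delta(x,y)\ge m$ in each of the following cases:
\begin{enumerate}[(1)]
\item $m\ge2$ and $x\in F_{m-1}$;
\item $x\in U^j_{m-1}$ for some $j$ with $m_j<m$.
\end{enumerate}
In case (1), both $G_{m-1}$ and $G_m$ drop by at least the integer $m+2b_m+2$ from $x$ to $Tx$. So does $\varphi_i$, and \eqref{eq:Delta} gives the claim.

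In case (2), let $x\in U^j_{m-1}(z)$. This set is an atom of $\cR_{m-1}$ and $i_{m-1}<i$, so it also contains $y$. For every $n\ge1$ the points $T^nx$ and $T^ny$ then lie in $U^j_m(T^nz)$, which is contained in one atom of $\cR_k$ for each $k\le m$. Hence $s(Tx,Ty)\ge i_{m+1}$, and \eqref{eq:rec} forces $i=i_m$. Consequently
$$
\ell(Tx,Ty)\ge p_{i_{m+1}}(Tx)\ge p_i(Tx)+D_m+m\ge p_i(x)-A_m+D_m+m,
$$
and the claim follows from \eqref{eq:ell}.

By \eqref{eq:ell}, $m\to\infty$ as $\ell(x,y)\to\infty$. For large $m$, a given nonperiodic point $x$ is in case (1) and a given periodic point is in case (2). This proves (b).

If there is no infinite minimal set, the basins of the orbits $O_j$ are disjoint open sets covering $X$, so there are finitely many of them. Moreover $W_m=\emptyset$. By \eqref{eq:F}, once $m>\max_jm_j$ every point $x$ is in case (1) or (2). This proves (c).
\end{proof}

We now turn codes into interval maps. Let $\sigma$ be a gauge with $\sigma(t)\le t/3$, let $t_n=\sigma^n(1)$, and let $h$ be given by Proposition~\ref{prop:code}. Put
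$$
\pi(x)=\sum_{n\ge0}h(x)_n(t_n-t_{n+1}),\qquad E=\pi(X)\subset[0,1].
$$
Since $t_n-2t_{n+1}\ge t_{n+1}$, we have
\begin{equation}\label{eq:pi}
t_{n+1}\le|\pi(x)-\pi(y)|\le t_n\qquad\text{when }\ell(x,y)=n.
\end{equation}
So $\pi$ is an embedding, and $g=\pi\circ T\circ\pi^{-1}\colon E\to E$ satisfies
\begin{equation}\label{eq:g}
|g(\pi(x))-g(\pi(y))|\le\sigma^N(|\pi(x)-\pi(y)|)\qquad\text{when }\Delta(x,y)\ge N+1 .
\end{equation}

We extend $g$ by an interpolation of Whitney type. Fix a $C^\infty$ function $\eta\colon[0,1]\to[0,1]$ with $0\le\eta'\le4$, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Let $f=g$ on $E$, let $f$ be constant on $[0,\min E]$ and on $[\max E,1]$, and on each gap $(a,b)$ of $E$ put
\begin{equation}\label{eq:f}
f(u)=g(a)+(g(b)-g(a))\,\eta\Big(\frac{u-a}{b-a}\Big).
\end{equation}
Then $f$ maps $[0,1]$ into itself and is $C^\infty$ outside $E$. For $z\in E$ and $u\in[0,1]$ we have
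\begin{equation}\label{eq:ext}
|f(u)-f(z)|\le\max\{|g(v)-g(z)|:v\in E,\ |v-z|\le3|u-z|\}.
\end{equation}
This is clear unless $u$ lies in a gap $(a,b)$; say $z\le a$. If $u$ is in the first third of the gap, then $f(u)=g(a)$. Otherwise $b-z\le3(u-z)$, and $f(u)$ lies between $g(a)$ and $g(b)$.

By Proposition~\ref{prop:code}(b) and \eqref{eq:g}, $g$ is $\sigma^{N+1}$-flat at each point of $E$, for every $N$. As $\sigma(3t)\le t$, \eqref{eq:ext} shows that $f$ is $\sigma^N$-flat at each point of $E$, for every $N$. In particular $f'\equiv0$ on $E$, and $(\pi,f)$ is a slow model.

\begin{proof}[Proof of Theorems \ref{thm:flat}(a) and \ref{thm:main}]
Theorem~\ref{thm:main} is the case $\sigma(t)=t/3$ of Theorem~\ref{thm:flat}(a), so we prove the latter. Replacing $\sigma$ by an iterate, we may assume that $\sigma(t)\le t/3$. It remains to choose $\kappa$ so that the map $f$ above has modulus $\omega$. Let
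$$
\nu(n)=\min\{k\ge0:t_k\le\omega(t_{n+1})/9\},\qquad\kappa(n)=n-\nu(n).
$$
Fix $k$. For large $n$ the hypothesis gives $\sigma^{k+3}(\omega(t_{n+1}))\ge t_{n+1}=\sigma^{k+1}(t_{n-k})$, whence
$$
t_{n-k}\le\sigma^2(\omega(t_{n+1}))\le\omega(t_{n+1})/9 .
$$
Thus $\kappa(n)\to\infty$, and Proposition~\ref{prop:code} applies. If $\ell(x,y)=n$, then $\ell(Tx,Ty)\ge\nu(n)$ by part (a). So \eqref{eq:pi} shows that $g$ has modulus $\omega/9$.

For $u,v$ in the closure of one gap $(a,b)$, concavity gives
$$
|f(u)-f(v)|\le\frac49\,\frac{\omega(b-a)}{b-a}\,|u-v|\le\frac49\,\omega(|u-v|).
$$
If $[u,v]$ meets $E$, split it at the first and last points of $E\cap[u,v]$. This yields $|f(u)-f(v)|\le(\frac49+\frac19+\frac49)\,\omega(|u-v|)$, as required.
\end{proof}

\begin{rem}
If $T$ is a homeomorphism without periodic points, $g^{-1}$ can be made to have modulus $\omega$ too. Double the numbers $b_m$, and let $B_i(x)$ encode the atoms $\cR_k(T^{\pm(i-i_k)}x)$. Then $s$ changes by at most $1$ under both $T$ and $T^{-1}$, so Step 3 applies to both maps. Case (2) of Step 4 does not occur.
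\end{rem}

\section{Proofs of Theorems \ref{thm:lip} and \ref{thm:flat}(b)}
The first proof adapts the classical argument that negative Lyapunov exponents produce a periodic sink (cf.\ \cite{Kat}).

\begin{proof}[Proof of Theorem \ref{thm:flat}(b)]
Denote the map by $T\colon X\to X$, and put $t_n=\sigma^n(1)$. By hypothesis there is $n_0\ge N$ with $\omega(t_n)\le t_{n-N}$ for $n\ge n_0$. The sets
\begin{equation}\label{eq:H}
H_k=\{x: d(Tx,Ty)\le\sigma(d(x,y))\text{ whenever }d(x,y)<1/k\}
\end{equation}
are closed, increase with $k$, and cover $X$.

Let $M$ be a minimal set and $\mu$ an ergodic measure on $M$. Choose $k$ with $\mu(H_k)>N/(N+1)$, and let $\psi=1$ on $H_k$ and $\psi=-N$ elsewhere. Since $\int\psi\,d\mu>0$, Birkhoff's theorem gives $x\in M$ with $S_n=\sum_{r<n}\psi(T^rx)\to\infty$. Take $L$ so large that $L+S_n\ge n_0$ and $t_{L+S_n}<1/k$ for all $n\ge0$. Let $D$ be the closed ball of radius $t_L$ around $x$. Then
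$$
d(T^nx,T^ny)\le t_{L+S_n}\qquad(y\in D,\ n\ge0).
$$
This follows by induction, using \eqref{eq:H} when $T^nx\in H_k$ and the modulus $\omega$ otherwise.

Hence the diameter of $T^n(D)$ tends to $0$. As $x$ is recurrent, $T^n(D)\subset D$ for some $n\ge1$. The nested compact sets $T^{rn}(D)$, $r\ge0$, shrink to a single point $p$, and $T^np=p$. Since $p=\lim_rT^{rn}x\in M$, the set $M$ is the orbit of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Clearly (ii) implies (i). Assume (i). Periodic orbits are attracting because the derivative vanishes. Minimal sets are finite by Theorem~\ref{thm:flat}(b), applied to $f|_{\pi(X)}$ with $\sigma(t)=t/2$ and a linear $\omega$. So (iii) holds.

Assume (iii), and carry out the construction of Section~\ref{sec:main} with $\sigma(t)=t^2/3$ and $\kappa(n)=n$. By Proposition~\ref{prop:code}(c) and \eqref{eq:g}, for every $p$ we have $|g(b)-g(a)|=o(|b-a|^p)$ uniformly as $|b-a|\to0$. Let $r\ge1$ and $u\notin E$. Then $f^{(r)}(u)=0$ unless $u$ lies in the middle third of a gap $(a,b)$. In that case $(b-a)/3\le\dist(u,E)\le b-a$, and \eqref{eq:f} gives $|f^{(r)}(u)|\le C_r|g(b)-g(a)|(b-a)^{-r}$. Therefore $f^{(r)}(u)=o(\dist(u,E))$ as $\dist(u,E)\to0$. Starting from $f'|_E\equiv0$, it follows by induction that every derivative of $f$ exists and vanishes on $E$. Thus $f$ is $C^\infty$.
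\end{proof}

\section{Proof of Theorem \ref{thm:metric}}
We deal with the periodic points first.

\begin{lem}\label{lem:d0}
If all periodic orbits of $(X,T)$ are attracting, there is a compatible metric $d_0\le1$ in which $T$ is $4$-Lipschitz and has vanishing derivative at every periodic point.
\end{lem}
\begin{proof}
For each $j$ and $k\ge1$ take a continuous $\chi_k^j\colon X\to[0,1]$ equal to $0$ on $T(\overline{U^j_{k-1}})$ and to $1$ outside $U^j_k$. Put
$$
v_j=\sum_{k\ge1}\Big(\frac1{k!}-\frac1{(k+1)!}\Big)\chi^j_k .
$$
This function vanishes exactly on $O_j$ and equals $1$ outside $U^j_1$. If $y\in U^j_n\setminus U^j_{n+1}$, then $v_j(y)\ge1/(n+1)!$ and $v_j(Ty)\le1/(n+2)!$. So $v_j(Ty)=o(v_j(y))$ as $y$ approaches $O_j$.

The set $P$ of periodic points is countable. Let $d$ be any compatible metric. Given $x\ne y$, choose a Cantor set in $(0,d(x,y))$ disjoint from $\{d(x,z):z\in P\}$, and compose $d(x,\cdot)$ with the corresponding Cantor function. The result separates $x$ from $y$ and is constant near each point of $P$. By the Lindel\"of property, some sequence $e_n\colon X\to[0,1]$ of such functions separates all pairs of distinct points. Choose $0<\eps_n\le1/n$ so that
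$$
\eps_n|e_n(y)-e_n(z)|\le v_j(y)\qquad\big(j\le n,\ z\in O_j,\ y\in\overline{U^j_1(z)}\big).
$$
This is possible because the left side vanishes near $z$, while $v_j$ is bounded away from $0$ on the rest of $\overline{U^j_1(z)}$. Then
$$
\rho(x,y)=\max\Big\{\sup_n\eps_n|e_n(x)-e_n(y)|,\ \sup_j2^{-j}|v_j(x)-v_j(y)|\Big\}
$$
is a continuous, hence compatible, metric. For $y$ near $z\in O_j$ we have $2^{-j}v_j(y)\le\rho(y,z)\le v_j(y)$, since the functions $e_n$ with $n<j$ and $v_k$ with $k\ne j$ are constant near $z$. So the derivative of $T$ with respect to $\rho$ vanishes on $P$.

Finally, put $d_0(x,y)=\sup_{n\ge0}4^{-n}\rho(T^nx,T^ny)$. This is a compatible metric in which $T$ is $4$-Lipschitz. For $y$ near $z\in P$ the distances $\rho(T^ny,T^nz)$ do not increase, so $d_0(y,z)=\rho(y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Suppose that the derivative vanishes everywhere. Then all periodic orbits are attracting. Define $H_k$ by \eqref{eq:H} with $\sigma(t)=t/2$. The map $T$ is Lipschitz on any minimal set contained in $H_k$, so such a set is finite by Theorem~\ref{thm:flat}(b). Hence the sets $W_k=X\setminus H_k$ satisfy (M).

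For the converse, take $d_0$ from Lemma~\ref{lem:d0}, and $F_m,\tau_m$ from \eqref{eq:F} and Lemma~\ref{lem:tau}. Put $G_0=0$, $G_m=(m-1)\tau_m$, and $A_m=\max_X\max(G_{m-1},G_m)$. Note that $G_1=0$. Choose integers $0=k_1<k_2<\cdots$ such that:
\begin{enumerate}[(i)]
\item $k_{m+1}-k_m\ge2A_m$;
\item $|G_r(x)-G_r(z)|\le1$ for $r\in\{m-1,m\}$ whenever $d_0(x,z)\le2\cdot4^{-k_m}$;
\item $\omega(t)/t\ge2^{5+A_m}$ for $0<t\le2^{1-k_m/2}$, if $m\ge2$.
\end{enumerate}
For $k_m\le k\le k_{m+1}$ let $\varphi_k=(1-\theta)G_{m-1}+\theta G_m$, where $\theta=(k-k_m)/(k_{m+1}-k_m)$, and let $p_k=k-\varphi_k$. Then $p_0=0$, and (i) and (ii) give
\begin{equation}\label{eq:p}
\tfrac12\le p_{k+1}-p_k\le\tfrac32,\qquad|p_k(x)-p_k(z)|\le1\ \text{ if }d_0(x,z)\le2\cdot4^{-k}.
\end{equation}
We use tent functions at all scales, in the manner of Assouad \cite{As}, but with variable heights:
$$
w_{n,z}(x)=2^{-p_n(z)}\max\{0,1-4^nd_0(x,z)\},\qquad d(x,y)=\sup_{n\ge0,\ z\in X}|w_{n,z}(x)-w_{n,z}(y)|.
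$$

Let $x\ne y$, and define $k\ge0$ by $4^{-k-1}<d_0(x,y)\le4^{-k}$. We claim that
\begin{equation}\label{eq:d}
\tfrac14\,2^{-p_k(x)}\le d(x,y)\le2\cdot2^{-p_k(x)}.
\end{equation}
The lower bound comes from $n=k+1$ and $z=x$. For the upper bound, a nonzero term of the supremum has $d_0(x,z)\le2\cdot4^{-\min(n,k)}$. If $n\ge k$, the term is at most $2^{-p_n(z)}\le2^{-p_k(z)}\le2\cdot2^{-p_k(x)}$, by \eqref{eq:p}. If $n<k$, it is at most
$$
4^{n-k}2^{-p_n(z)}\le2\cdot4^{n-k}\,2^{3(k-n)/2}\,2^{-p_k(x)}\le2\cdot2^{-p_k(x)}.
$$
This proves \eqref{eq:d}. Since $k/2\le p_k\le3k/2$, it follows that $d$ is a compatible metric.

As $d_0(Tx,Ty)\le4^{1-k}$, inequalities \eqref{eq:p} and \eqref{eq:d} give $d(Tx,Ty)\le2^{5/2}\,2^{-p_k(Tx)}$. Hence
\begin{equation}\label{eq:ratio}
\frac{d(Tx,Ty)}{d(x,y)}\le2^{5+\varphi_k(Tx)-\varphi_k(x)}.
\end{equation}
Define $m$ by $k_m\le k<k_{m+1}$, so that $m\to\infty$ as $y\to x$. If $x$ is not periodic, then $x\in F_{m-1}$ for large $m$. In that case $\varphi_k(x)-\varphi_k(Tx)\ge m-2$, and the ratio \eqref{eq:ratio} tends to $0$. If $x$ is periodic, then $\varphi_k$ vanishes on its orbit for large $k$. By \eqref{eq:d}, distances from the points of this orbit to nearby points are comparable in $d$ and in $d_0^{1/2}$. So the derivative vanishes at $x$ by Lemma~\ref{lem:d0}.

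Finally, the ratio \eqref{eq:ratio} is at most $2^{5+A_m}$, while $d(x,y)\le2^{1-k_m/2}$. By (iii), $d(Tx,Ty)\le\omega(d(x,y))$ if $m\ge2$. If $m=1$, the ratio is at most $32$ and $d(x,y)\le2$. Choose $0<c\le1$ with $\omega(2c)/(2c)\ge32$. Since $\omega(t)/t$ is nonincreasing, $T$ has modulus $\omega$ in the metric $cd$, and its derivative still vanishes everywhere.
\end{proof}

\end{document}
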